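# Conditional Error Exponents of Probabilistic Resource Distillation: Exact Trade-offs and the Necessity of Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In probabilistic resource distillation the output is judged only when the protocol reports success. Shi recently studied the conditional error exponent at zero rate with unconstrained success probability. He showed that it equals the regularized projective distance from the free states for entanglement and magic, and is bounded by that distance for coherence. We strengthen these results in three ways. For coherence, and for maximally correlated entangled states of full rank on their correlated subspace, we give a single-letter formula for the exponent at every rate and every success exponent, including success probability tending to one. For general entanglement and magic we prove that the regularization cannot be removed: the single-copy value can be arbitrarily large while the exponent is arbitrarily small, and additivity already fails for one qutrit. Finally, postselection with success probability tending to one strictly improves the error exponent of every full-rank entangled state.

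## I. Introduction

Entanglement, coherence and magic are usually available only in noisy form, so they must be distilled before use [3]. For deterministic entanglement distillation under nonentangling operations, the optimal rate is the regularized relative entropy of entanglement [4]. The optimal error exponent at zero rate is the single-letter reverse relative entropy of entanglement [5]. Positive rates are studied in [6].

Protocols that may report failure obey different limits. Regula showed that the one-shot conditional error is governed by the projective robustness [7]. Regula, Lami and Wilde related its regularization to probabilistic conversion rates and to postselected hypothesis testing [8, 9]. Probabilistic coherence distillation was formulated as a semidefinite program in [10]. Shi [1, 2] identified the zero-rate conditional error exponent with the regularized projective robustness for entanglement and magic. For coherence, and for nonvanishing success probability, he obtained only upper bounds. He asked when the regularized quantities have single-letter forms and what happens at positive rates. Every evaluation of the regularized projective robustness in [1] coincides with its single-copy value.

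We address these questions as follows. First, we bound the exponent at all rates and success exponents, and show that the advantage of postselection is universal for full-rank entangled states (Theorem 2). Second, we show that no fixed number of copies determines the exponent for entanglement, even approximately (Theorem 3). Third, we determine the complete trade-off for coherence and for maximally correlated states (Theorem 4 and Corollary 5). Fourth, we prove nonadditivity for magic (Theorem 8).

Several ideas come from earlier work. For two *simple* hypotheses, Ji and Regula [11] expressed the trade-off between conclusiveness and conditional errors through sandwiched Rényi divergences. They also showed that a vanishing inconclusive probability already helps. Theorem 2 carries these observations over to distillation. The new difficulty in Theorem 4 is that one test must work against all correlated free states. Its proof uses the methods of [12, 13] and first-order optimality conditions in the spirit of [14]. Antisymmetric subspaces and maximally entangled states on two copies are established sources of nonadditivity [15–17], and other magic monotones are known to be nonadditive [18]. The new ingredient in Theorems 3 and 8 is Lemma 9, which turns a gain on two or three copies into an almost complete collapse on many copies.

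Section II fixes the notation, and Sec. III gives the general bounds. Section IV treats entanglement, coherence and magic, and Sec. V concludes. Proofs are in the Appendix.

## II. Preliminary Knowledge

All spaces are finite dimensional, logarithms are binary, $\rho_n=\rho^{\otimes n}$, and $[x]_+=\max\{x,0\}$. The free set $\mathbf F$ consists of the incoherent states $\mathcal I$, the separable states $\mathrm{Sep}$, or the stabilizer mixtures $\mathrm{STAB}$. We write $X\succeq Y$ if $\operatorname{tr}(X-Y)\sigma\ge0$ for all free $\sigma$. For coherence this compares diagonal entries. A *test* is an operator $0\le M\le I$.

Fix $\delta\in[0,1)$. An instrument is $\delta$-approximately nongenerating if each branch maps every free state to a multiple of a state with generalized robustness at most $\delta$. Let $\Psi_m$, $m\ge2$, be the maximally coherent state of dimension $m$ or the maximally entangled state of Schmidt rank $m$. A protocol is such an instrument with a designated branch $\Lambda$. Its success probability and conditional error are
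$$p=\operatorname{tr}\Lambda(\rho_n),\qquad \epsilon=1-\operatorname{tr}[\Psi_m\Lambda(\rho_n)]/p .$$

For $R\ge0$ and $s\in[0,\infty]$, let $E(R,s)$ be the supremum of $\liminf_n-\frac1n\log\epsilon_n$ over protocol sequences with
$$\liminf_n\tfrac1n\log m_n\ge R,\qquad \limsup_n-\tfrac1n\log p_n\le s .$$
Replacing the second condition by $\liminf p_n>0$ defines $E^{\rm nv}(R)$. Replacing it by $p_n\to1$ defines $E^{1}(R)$. Thus $E^1(R)\le E^{\rm nv}(R)\le E(R,0)$. The exponents studied in [1] are $E(0,\infty)$ and $E^{\rm nv}(0)$.

The projective robustness and its dual form [7] are
$$\Omega_{\mathbf F}(\rho)=\inf\{\gamma:\rho\le\sigma\le\gamma\rho,\ \sigma\in\operatorname{cone}\mathbf F\}=\sup\Big\{\frac{\operatorname{tr}A\rho}{\operatorname{tr}B\rho}:A,B\ge0,\ B\succeq A\Big\}.\tag{1}$$
It is scale invariant and submultiplicative, and it does not increase when copies are discarded. Put $D^{\rm reg}_{\Omega,\mathbf F}(\rho)=\lim_n\frac1n\log\Omega_{\mathbf F}(\rho_n)$.

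For entanglement with target $\Psi_2$, and for magic with the qutrit Strange state as target, the optimal conditional error is
$$\epsilon_n=\Big[1+\tfrac{1+\delta}{1-\delta}\,\Omega_{\mathbf F}(\rho_n)\Big]^{-1}.\tag{2}$$
This is shown in [1, Theorems 2 and 8 and their proofs], and the argument for magic does not use the input dimension. The zero-rate exponent is therefore $D^{\rm reg}_{\Omega,\mathbf F}(\rho)$.

For $a,b>1$, let $\alpha=a/(a-1)$ and $\beta=b/(b-1)$. The sandwiched Rényi divergence [19] is
$$\tilde D_\alpha(\mu\|\nu)=a\log\big\|\nu^{-1/(2a)}\mu\,\nu^{-1/(2a)}\big\|_\alpha .$$
We define the single-copy quantity
$$\Theta_{a,b}(\rho)=\inf_{\sigma\in\mathbf F}\big[\tilde D_\alpha(\sigma\|\rho)+a\,\tilde D_\beta(\rho\|\sigma)\big].\tag{3}$$
The same free state appears in both terms.

## III. Bounds on the Error Exponents

For coherence and entanglement, protocols correspond to pairs of tests.

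**Lemma 1.** (a) Every protocol gives tests $M,N$ with $p=\operatorname{tr}(M+N)\rho_n$, $p\epsilon=\operatorname{tr}N\rho_n$ and $N\succeq c_\delta mM$, where $c_\delta=\frac{1-\delta}{2(1+\delta)}$.

(b) Let $M$ be a test, $0\le N\le\nu I$ and $N\succeq(m-1)M$. Then some protocol with $\delta=0$ has
$$p\ge\frac{\operatorname{tr}M\rho_n}{1+2\nu},\qquad \epsilon\le\frac{\operatorname{tr}N\rho_n}{\operatorname{tr}M\rho_n}.$$

Write $E_R^\infty(\rho)$ for the regularized relative entropy of entanglement and $D(\mathrm{Sep}\|\rho)=\min_{\sigma\in\mathrm{Sep}}D(\sigma\|\rho)$.

**Theorem 2.** (i) For coherence and entanglement, and all $R,s\in[0,\infty)$,
$$E(R,s)\le\Big[\inf_{a,b>1}\big\{\Theta_{a,b}(\rho)-aR+(ab-1)s\big\}\Big]_+ .\tag{4}$$
(ii) For entanglement and $0\le R<E_R^\infty(\rho)$,
$$E^1(R)\ge D(\mathrm{Sep}\|\rho)+E_R^\infty(\rho)-R.\tag{5}$$

The proofs are in Appendix A. The deterministic zero-rate exponent is $D(\mathrm{Sep}\|\rho)$ [5], and $E_R^\infty>0$ on all entangled states [20]. So (5) gives a strict advantage for every entangled state whose deterministic exponent is finite, at asymptotically no cost in success probability. In [1] the advantage was shown for examples, with unconstrained success probability.

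## IV. Applications

### A. The resource theory of entanglement

One might hope that the regularization disappears, as it does for the deterministic exponent. The opposite is true.

**Theorem 3.** Let $\Gamma>1$, let $k\ge2\Gamma^4$ be an integer, and take $\mathcal H_A=\mathbb C^{2k+1}$ and $\mathcal H_B=\wedge^k\mathbb C^{2k+1}$. Let $P$ project onto $\wedge^{k+1}\mathbb C^{2k+1}\subset\mathcal H_A\otimes\mathcal H_B$, and let $Q=I-P$. The full-rank state $\rho\propto Q+2\Gamma P$ satisfies $\Omega_{\rm Sep}(\rho)=\Gamma$ and
$$\Gamma\le\Omega_{\rm Sep}(\rho_n)\le\Gamma\,(1+1/\Gamma)^n\qquad\text{for all }n\ge1.\tag{6}$$
In particular, $E(0,\infty)=D^{\rm reg}_{\Omega,\rm Sep}(\rho)\le\log(1+1/\Gamma)$.

The proof is in Appendix B. By (2) with $\delta=0$, one copy of $\rho$ gives an ebit with conditional error $1/(1+\Gamma)$. Yet no protocol on at most $\Gamma$ copies gets below $1/(1+e\Gamma)$.

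For any fixed $n$, the $n$-letter expression $\frac1n\log\Omega_{\rm Sep}(\rho_n)$ tends to infinity with $\Gamma$, while the exponent tends to zero. Hence no such truncation is accurate up to a constant factor or an additive constant. The same holds for the probabilistic distillable entanglement of [8], which also equals $D^{\rm reg}_{\Omega,\rm Sep}$.

### B. The resource theory of coherence

For coherence, the bound (4) is exact. Let $C_r(\rho)=\min_{\sigma\in\mathcal I}D(\rho\|\sigma)$.

**Theorem 4.** Let $\rho$ have full rank and let $\delta\in[0,1)$.

(i) For all $R,s\in[0,\infty)$,
$$E(R,s)=\Big[\inf_{a,b>1}\ \min_{\sigma\in\mathcal I}\big\{\tilde D_\alpha(\sigma\|\rho)+a\big(\tilde D_\beta(\rho\|\sigma)+bs-R\big)\big\}-s\Big]_+ .\tag{7}$$
(ii) For $0\le R<C_r(\rho)$,
$$E^1(R)=E^{\rm nv}(R)=E(R,0)=\inf_{a>1}\ \inf_{\sigma\in\mathcal I}\big\{\tilde D_\alpha(\sigma\|\rho)+a\big(D(\rho\|\sigma)-R\big)\big\}.\tag{8}$$
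(iii) For all $R\ge0$, $E(R,\infty)=[\log\Omega_{\mathcal I}(\rho)-R]_+$.

All these values are achieved with exactly nongenerating instruments.

The proof is in Appendix C. Part (iii) at $R=0$ turns the regularized upper bound of [1, Theorem 7] into a single-letter equality. Parts (i) and (ii) cover all the other regimes. The theorem also transfers to entanglement.

**Corollary 5.** Let $\rho$ have full rank and let $\hat\rho=\sum_{x,y}\rho_{xy}|xx\rangle\langle yy|$. The exponents of entanglement distillation from $\hat\rho$ are given by all the formulas of Theorem 4, evaluated at $\rho$.

**Example 6.** Let $\hat\rho$ mix the Bell states $(|00\rangle\pm|11\rangle)/\sqrt2$ with weights $1-\lambda$ and $\lambda$, where $0<\lambda<1/2$. Let $h$ be the binary entropy. For $0\le R<1-h(\lambda)$, let $t\in[\lambda,1/2)$ solve $h(t)=h(\lambda)+R$. Then
$$E^1(R)=E^{\rm nv}(R)=(1-t)\log\frac{1-t}{\lambda}+t\log\frac{t}{1-\lambda}.$$
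At zero rate this equals $(1-2\lambda)\log\frac{1-\lambda}{\lambda}$. It lies strictly between the deterministic exponent $-\frac12\log[4\lambda(1-\lambda)]$ and the unconstrained exponent $\log\frac{1-\lambda}\lambda$.

The same computation applies in (4) to Werner states with symmetric weight $\lambda<1/2$, taking $\sigma$ to be the Werner state of weight $1/2$. It gives $E^{\rm nv}(0)\le(1-2\lambda)\log\frac{1-\lambda}\lambda$, which improves the prefactor $1-\lambda$ found in [1].

Letting $a\to1$ and $b\to\infty$ in (4) gives
$$E^{\rm nv}(0)\le\inf_{\sigma\in\rm Sep}\big[D_{\max}(\sigma\|\rho)+D(\rho\|\sigma)\big].$$
Theorem 5 of [1] is stated with the two terms minimized separately. That stronger form does not hold in general.

**Example 7.** Let $\rho=\frac12\big[|0\rangle\langle0|+(1-\lambda)|+\rangle\langle+|+\lambda|-\rangle\langle-|\big]$, where $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, $0<\lambda<1/2$ and $h(\lambda)\le1/2$. For $\hat\rho$, the sum of the two separate minima is at most $3/2$. However, $E^{\rm nv}(0)\ge\frac1{14}\log(2/\lambda)$, which is unbounded as $\lambda\to0$.

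The corollary and both examples are proved in Appendix D.

### C. The resource theory of magic

The mechanism of Theorem 3 also operates for magic, with cubic phase states [21] in place of the antisymmetric subspace.

**Theorem 8.** (i) Let $\Gamma>1$ and let $d\equiv2\pmod3$ be a prime with $d\ge\max\{17,3\Gamma^6\}$. Put $|\psi\rangle=d^{-1/2}\sum_xe^{2\pi ix^3/d}|x\rangle$ and $\rho\propto I+\Gamma|\psi\rangle\langle\psi|$. Then
$$\Gamma/5\le\Omega_{\rm STAB}(\rho_n)\le\Gamma^2(1+1/\Gamma)^n\qquad\text{for all }n\ge1 .$$
(ii) For every $t>1$ there is a full-rank single-qutrit state with $\Omega_{\rm STAB}(\rho)=t$ and $\Omega_{\rm STAB}(\rho^{\otimes2})<t^2$.

The proof is in Appendix E. By (2), the exponent in (i) is at most $\log(1+1/\Gamma)$. By (ii), the regularization is needed even in the qutrit setting of [1].

## V. Conclusion

The three resource theories behave differently under postselection. For coherence, one single-letter formula describes the whole trade-off between rate, success probability and conditional error, and it also covers maximally correlated entanglement. For general entanglement and magic, the regularized formulas of [1] cannot be truncated at any fixed blocklength.

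Some questions remain. We have not determined the trade-off at finite $s$ for general entangled states, where Theorem 2 gives only bounds. Theorem 4 assumes full rank. For magic, our unbounded gap needs large prime dimension, and it would be interesting to obtain one for systems of qubits or qutrits.

## Appendix

### A. Proofs of Lemma 1 and Theorem 2

*Proof of Lemma 1.* (a) Put $M=\Lambda^\dagger(\Psi_m)$ and $N=\Lambda^\dagger(I-\Psi_m)$. A state of robustness at most $\delta$ has overlap at most $(1+\delta)/m$ with $\Psi_m$. Hence $N\succeq\frac{m-1-\delta}{1+\delta}M\succeq c_\delta mM$.

(b) Let $\tau$ be the normalization of $I-\Psi_m$. For entanglement put $M'=M$. For coherence put $M'=M+\Delta(N)/(m-1)-\Delta(M)$, where $\Delta$ is the dephasing map. In both cases $M\le M'$ and $M'+N\le(1+2\nu)I$. Define
$$\Lambda(X)=\frac{\operatorname{tr}(M'X)\Psi_m+\operatorname{tr}(NX)\tau}{1+2\nu},$$
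and output the maximally mixed state on failure.

A separable input gives an isotropic output of fidelity at most $1/m$, which is separable. An incoherent input gives a multiple of $\Psi_m+(m-1)\tau=I$. The bounds on $p$ and $\epsilon$ follow from $M'\ge M$. ∎

*Proof of Theorem 2.* (i) Let $M,N$ be tests with $N\succeq KM$, $K>0$, and let $\sigma$ be a free single-copy state. Data processing and additivity [19] give
$$-\log\operatorname{tr}N\rho_n\le n\tilde D_\alpha(\sigma\|\rho)-a\log\operatorname{tr}N\sigma_n,$$
$$-\log\operatorname{tr}M\sigma_n\le n\tilde D_\beta(\rho\|\sigma)-b\log\operatorname{tr}M\rho_n .$$
Since $\operatorname{tr}N\sigma_n\ge K\operatorname{tr}M\sigma_n$, we obtain
$$-\log\operatorname{tr}N\rho_n+a\log K+ab\log\operatorname{tr}M\rho_n\le n\,\Theta_{a,b}(\rho).\tag{A1}$$
If a protocol sequence has a positive exponent, then eventually $\operatorname{tr}M\rho_n\ge p_n/2$. Lemma 1(a) and (A1) then give
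$$-\log\epsilon_n\le n\Theta_{a,b}-a\log m_n-(ab-1)\log p_n+O(1),$$
which proves (4).

(ii) Fix $R<r<E_R^\infty(\rho)$. The generalized Stein lemma [4] gives tests $M_n$ with $\operatorname{tr}M_n\rho_n\to1$ and, for large $n$, $\operatorname{tr}M_n\sigma\le2^{-nr}$ for all separable $\sigma$. The generalized Sanov theorem [5] gives tests $T_n$ with $\operatorname{tr}T_n\sigma\ge1/2$ for all separable $\sigma$ and $\liminf-\frac1n\log\operatorname{tr}T_n\rho_n\ge D(\mathrm{Sep}\|\rho)$.

Put $m_n=\max\{2,\lceil2^{nR}\rceil\}$ and $N_n=2m_n2^{-nr}T_n$. Then $N_n\succeq m_nM_n$ and $\|N_n\|_\infty\to0$. By Lemma 1(b), $p_n\to1$ and the exponent is at least $D(\mathrm{Sep}\|\rho)+r-R$. Let $r\to E_R^\infty(\rho)$. ∎

### B. Proof of Theorem 3

The next lemma uses only that the free cones are closed under sums, tensor products and permutations of the copies.

**Lemma 9.** Let $\rho=\omega_0+\omega_1$ with $\omega_0,\omega_1\ge0$, and let $\Gamma\ge1$. Suppose that $\omega_0+\omega_1/\Gamma$ lies in the free cone. Suppose also that some $\sigma$ in the free cone on $\ell$ copies satisfies
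$$\omega_1^{\otimes\ell}\le\sigma\le(\omega_1+\omega_0/\Gamma)^{\otimes\ell}.$$
Then $\Omega_{\mathbf F}(\rho^{\otimes n})\le\Gamma^{\ell-1}(1+1/\Gamma)^n$ for all $n$.

*Proof.* Let $S\subseteq\{1,\dots,n\}$ have size divisible by $\ell$. Split $S$ into blocks of size $\ell$, and let $\sigma_S$ be the tensor product of one copy of $\sigma$ per block. The operator
$$\Sigma=\Gamma^{\ell-1}\sum_{S:\ \ell\text{ divides }|S|}\sigma_S\otimes(\omega_0+\omega_1/\Gamma)^{\otimes S^c}$$
lies in the free cone. The term indexed by $S$ is at least
$$\Gamma^{\ell-1}\sum_{T\supseteq S}\Gamma^{-|T\setminus S|}\,\omega_1^{\otimes T}\otimes\omega_0^{\otimes T^c}.$$
Every $T$ contains an admissible $S$ with $|T\setminus S|\le\ell-1$. Hence
$$\Sigma\ge\sum_T\omega_1^{\otimes T}\otimes\omega_0^{\otimes T^c}=\rho^{\otimes n}.$$
For the upper bound, use $\sigma_S\le(\omega_1+\omega_0/\Gamma)^{\otimes S}$ and extend the sum to all subsets:
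$$\Sigma\le\Gamma^{\ell-1}\big(\omega_1+\omega_0/\Gamma+\omega_0+\omega_1/\Gamma\big)^{\otimes n}=\Gamma^{\ell-1}(1+1/\Gamma)^n\rho^{\otimes n}.\qquad∎$$

*Proof of Theorem 3.* We work with the unnormalized operator $\rho=\omega_0+\omega_1$, where $\omega_0=Q$ and $\omega_1=2\Gamma P$. We have $\operatorname{tr}P=\binom{2k+1}{k+1}=\dim\mathcal H_B$, so $\operatorname{tr}Q=2k\operatorname{tr}P$.

By Pieri's rule, the ranges of $P$ and $Q$ are inequivalent irreducible representations of the local group $\{U\otimes\wedge^kU\}$. Its twirl preserves separability and acts as
$$X\mapsto\frac{\operatorname{tr}PX}{\operatorname{tr}P}P+\frac{\operatorname{tr}QX}{\operatorname{tr}Q}Q .$$

*One copy.* For unit vectors $f\in\mathcal H_A$ and $g\in\mathcal H_B$,
$$\langle f\otimes g|P|f\otimes g\rangle=\frac{\|c^\dagger(f)g\|^2}{k+1}\le\frac1{k+1},$$
where $c^\dagger(f)$ is the fermionic creation operator. Thus $Q\succeq kP$, and (1) gives $\Omega_{\rm Sep}(\rho)\ge k\operatorname{tr}P\rho/\operatorname{tr}Q\rho=\Gamma$. Discarding copies gives the lower bound in (6).

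The overlap equals $1/(k+1)$ for $f=e_{k+1}$ and $g=e_1\wedge\dots\wedge e_k$. Twirling this product state shows that $Q+2P=\omega_0+\omega_1/\Gamma$ is separable. Since $\rho\le\Gamma(Q+2P)\le\Gamma\rho$, we have $\Omega_{\rm Sep}(\rho)=\Gamma$.

*Two copies.* Let $\Phi$ be the product of the standard maximally entangled vectors on $A_1A_2$ and on $B_1B_2$. It is a product vector across $A_1A_2:B_1B_2$. It satisfies
$$\langle\Phi|X\otimes Y|\Phi\rangle=\frac{\operatorname{tr}XY^T}{\dim\mathcal H_A\dim\mathcal H_B}$$
for $X$ acting on $A_1B_1$ and $Y$ on $A_2B_2$.

The projectors $P$ and $Q$ are real in the standard basis. Twirling the two copies independently therefore gives a multiple of $P\otimes P+\frac1{2k}Q\otimes Q$. Hence
$$\sigma=\omega_1^{\otimes2}+\frac{2\Gamma^2}{k}\,\omega_0^{\otimes2}$$
is separable. Since $2\Gamma^2/k\le\Gamma^{-2}$, Lemma 9 applies with $\ell=2$ and gives the upper bound in (6). ∎

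### C. Proof of Theorem 4

Let $d$ be the dimension and write $\Theta_{a,b}=\Theta_{a,b}(\rho)$. A *type projector* projects onto the span of all basis strings with a given empirical distribution. There are at most $(n+1)^d$ of them.

We use the pinching inequality [13]: $X\le L\sum_{i=1}^L\Pi_iX\Pi_i$ for $X\ge0$ and orthogonal projectors $\Pi_i$ summing to $I$. The notation $x\lesssim y$ means $x\le\mathrm{poly}(n)\,y$, with a polynomial depending only on $\rho,a,b$.

The main step is to show that (A1) is tight.

**Lemma 10.** For all $a,b>1$ and all $n$, there are nonzero tests $M,N$ and a number $K>0$ with $N\succeq KM$ and
$$-\log\operatorname{tr}N\rho_n+a\log K+ab\log\operatorname{tr}M\rho_n\ge n\Theta_{a,b}-O(\log(n+1)).$$

*Proof.* **Step 1: the optimal free state.** For a positive definite diagonal $\sigma$ with entries $\sigma(x)$, put
$$W=\rho^{-1/(2a)}\sigma\rho^{-1/(2a)},\quad Z=\sigma^{-1/(2b)}\rho\,\sigma^{-1/(2b)},\quad u=\|W\|_\alpha,\quad v=\|Z\|_\beta .$$
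The objective in (3) equals $a\log(uv^b)$. It is smooth and invariant under rescaling of $\sigma$.

On normalized states, $u\ge1$ and $v\ge\sigma(x)^{-1/b}\rho_{xx}$. So the minimum is attained at a positive definite $\sigma$, where all partial derivatives vanish. Fix this $\sigma$ and put
$$X=u^{1-\alpha}\rho^{-1/(2a)}W^{\alpha-1}\rho^{-1/(2a)}>0,\qquad\text{so that}\qquad\|\rho^{1/(2a)}X\rho^{1/(2a)}\|_a=1 .$$
Differentiation gives
$$\frac{\partial u}{\partial\sigma(x)}=X_{xx},\qquad \sigma(x)\frac{\partial\ln v}{\partial\sigma(x)}=-\frac{(Z^\beta)_{xx}}{b\,v^\beta}.$$
Stationarity therefore says $\sigma(x)X_{xx}/u=(Z^\beta)_{xx}/v^\beta$ for every $x$. Denote tensor powers by the subscript $n$. For every diagonal projector $\Pi$ we then have
$$\frac{\operatorname{tr}\Pi\sigma_nX_n}{u^n}=\frac{\operatorname{tr}\Pi Z_n^\beta}{v^{n\beta}}.\tag{C1}$$

**Step 2: one type.** The function $Y\mapsto\operatorname{tr}Y^\beta$ is monotone on positive operators. By pinching, some type projector $\Pi$ satisfies
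$$\operatorname{tr}(\Pi Z_n\Pi)^\beta\gtrsim v^{n\beta}.\tag{C2}$$
Jensen's inequality, in an eigenbasis of $\Pi Z_n\Pi$, gives $\operatorname{tr}(\Pi Z_n\Pi)^\beta\le\operatorname{tr}\Pi Z_n^\beta$. On the range of $\Pi$, the operator $\sigma_n$ is a scalar $t$. Thus (C1) and (C2) give
$$t\operatorname{tr}\Pi X_n\gtrsim u^n.\tag{C3}$$

**Step 3: the test $M$.** We have $\Pi Z_n\Pi=t^{-1/b}\Pi\rho_n\Pi$. The nonzero eigenvalues of $\Pi\rho_n\Pi$ lie in $[\lambda_{\min}(\rho)^n,1]$, so they fall into $O(n)$ disjoint intervals of the form $(r,2r]$. By (C2), the spectral projector $M\le\Pi$ of one such interval satisfies $t^{-\beta/b}r^\beta\operatorname{tr}M\gtrsim v^{n\beta}$. Using $1-1/\beta=1/b$, we get
$$\operatorname{tr}M\rho_n\ge r\operatorname{tr}M\gtrsim v^n(t\operatorname{tr}M)^{1/b}.\tag{C4}$$

**Step 4: the test $N$.** Let $X'$ be the pinching of $X_n$ by the eigenspaces of $\rho_n$, so that $X_n\le(n+1)^dX'$. The operator $X'$ commutes with $\rho_n$, and pinching contracts Schatten norms. Hence
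$$\operatorname{tr}(X')^a\rho_n=\|\rho_n^{1/(2a)}X'\rho_n^{1/(2a)}\|_a^a\le1 .$$
The spectrum of $X'$ lies in $[\lambda_{\min}(X)^n,\lambda_{\max}(X)^n]$, so it too falls into $O(n)$ disjoint intervals $(y,2y]$. By (C3), the spectral projector $N$ of one of them satisfies $yt\operatorname{tr}\Pi N\gtrsim u^n$. Since $y^aN\le(X')^a$,
$$\operatorname{tr}N\rho_n\le y^{-a}\lesssim\big(t\operatorname{tr}\Pi N/u^n\big)^a.\tag{C5}$$

**Step 5: all incoherent states.** Both $M$ and $N$ commute with permutations of the copies. Their diagonal entries are therefore constant on the type class of $\Pi$, and those of $M$ vanish outside it. Thus $N\succeq KM$ with $K=\operatorname{tr}\Pi N/\operatorname{tr}M>0$. Combining (C4) and (C5) gives
$$\operatorname{tr}N\rho_n\lesssim\Big[\frac{K(\operatorname{tr}M\rho_n)^b}{(uv^b)^n}\Big]^a,$$
which is the claim. ∎

The construction used only stationarity. Together with (A1), it shows that every stationary positive definite $\sigma$ is a global minimizer in (3).

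*Proof of Theorem 4(i).* Let $\mathcal C\subset\mathbb R^3$ consist of the triples $(R,s,G)$ for which there are tests $M_n,N_n$ with
$$N_n\succeq2^{n(R-o(1))}M_n,\qquad\operatorname{tr}M_n\rho_n\ge2^{-n(s+o(1))},\qquad\operatorname{tr}N_n\rho_n\le2^{-n(G-o(1))}.$$
A diagonal argument shows that $\mathcal C$ is closed.

Inequalities between nonnegative diagonal entries are preserved by tensor products. This has two consequences. First, $\mathcal C$ is convex, by splitting the copies into two groups. Second, any triple attained at one blocklength lies in $\mathcal C$, by taking tensor powers and padding with identities. So (A1) and Lemma 10 give
$$\sup_{\mathcal C}\,(G+aR-abs)=\Theta_{a,b}\qquad(a,b>1).\tag{C6}$$

We claim that $\mathcal C$ contains every triple with $G+aR-abs\le\Theta_{a,b}$ for all $a,b>1$. Otherwise, some functional $\lambda_1G+\lambda_2R-\lambda_3s$ strictly separates such a triple from $\mathcal C$ and is bounded above on $\mathcal C$. For every $\eta\ge0$, the set $\mathcal C$ is preserved by the following moves:

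- decreasing $G$ by $\eta$;
- replacing $(R,G)$ by $(R-\eta,G+\eta)$, which multiplies $N_n$ by $2^{-n\eta}$;
- replacing $(R,s)$ by $(R+\eta,s+\eta)$, which multiplies $M_n$ by $2^{-n\eta}$.

Hence $0\le\lambda_1\le\lambda_2\le\lambda_3$. Add a small positive multiple of $G+2R-4s$, which is bounded above on $\mathcal C$ by (C6). The separation stays strict, and now $0<\lambda_1<\lambda_2<\lambda_3$. After division by $\lambda_1$, this contradicts (C6) and proves the claim.

Suppose the right side of (7) has a positive value $e_0$; otherwise a trivial protocol suffices. By the claim, $(R,s,e_0+s)\in\mathcal C$. Put $m_n=\max\{2,\lceil2^{nR}\rceil\}$, and shrink $M_n$ by a subexponential factor so that $N_n\succeq(m_n-1)M_n$. Lemma 1(b) gives success exponent at most $s$ and error exponent at least $e_0$. The converse is Theorem 2(i). ∎

*Proof of Theorem 4(ii).* Let $G(R)=\inf_{a,b>1}(\Theta_{a,b}-aR)$. Since $\tilde D_\beta$ decreases to $D$ as $b\to\infty$, this is the right side of (8). Since $\Theta_{a,b}\ge aC_r(\rho)$, the function $G$ is nonnegative on $(-\infty,C_r(\rho)]$. It is also finite and concave there, hence continuous in the interior. By (i), it suffices to prove $E^1(R)\ge G(R')$ whenever $R<R'<C_r(\rho)$.

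Take tests $M_k,N_k$ for the point $(R',0,G(R'))\in\mathcal C$. Let $q$ be the diagonal of $\rho$ and let $S$ be the entropy of $\rho$. By pinching, there are type projectors $\Pi_k$ with
$$\operatorname{tr}\Pi_kM_k\Pi_k\rho_k\ge2^{-o(k)} .$$
In particular $\operatorname{tr}\Pi_k\rho_k\ge2^{-o(k)}$, so the types $q_k$ of $\Pi_k$ converge to $q$.

For each $\eta>0$, the eigenvalues of $\rho_k$ above $2^{-k(S-\eta)}$ have exponentially small total weight. It follows that $\operatorname{tr}\Pi_kM_k\ge2^{k(S-o(1))}$, and so
$$\operatorname{tr}\Pi_kN_k\ge2^{k(R'+S-o(1))}.\tag{C7}$$

Fix a small $\theta>0$ and let $k=\lfloor(1-\theta)n\rfloor$. Let $N$ be the average of $N_k\otimes I^{\otimes(n-k)}$ over all permutations, so that $\operatorname{tr}N\rho_n=\operatorname{tr}N_k\rho_k$. Call a type $q'$ of length $n$ *typical* if $q'(x)\ge(1-\theta/2)q(x)$ for all $x$. For large $n$, every string of type $q_k$ extends to a string of any given typical type. Hence $\operatorname{tr}\Pi'N\ge\operatorname{tr}\Pi_kN_k$ for every typical type projector $\Pi'$.

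Let $\Pi_{\rm typ}$ be the sum of the typical type projectors. Let $T$ be a spectral projector of $\rho_n$ with $\operatorname{tr}T\le2^{n(S+\theta)}$ and $\operatorname{tr}T\rho_n\to1$. Put $M=\Pi_{\rm typ}T\Pi_{\rm typ}$. Since $\operatorname{tr}\Pi_{\rm typ}\rho_n\to1$, we have $\operatorname{tr}M\rho_n\to1$.

Both $M$ and $N$ are permutation invariant. Comparing their traces on each type class and using (C7) gives
$$N\succeq2^{k(R'+S-o(1))-n(S+\theta)}M .$$
For small $\theta$, the coefficient eventually exceeds $2^{n(R+2\eta)}$ for some $\eta>0$. Apply Lemma 1(b) to $M$ and $2^{-n\eta}N$, with $m_n$ as above. Then $p_n\to1$ and the error exponent is at least $(1-\theta)G(R')$. Let $\theta\to0$. ∎

*Proof of Theorem 4(iii).* By Lemma 1(a) and (1), every protocol satisfies
$$\frac{\epsilon}{1-\epsilon}\ge\frac{c_\delta m}{\Omega_{\mathcal I}(\rho_n)}\ge\frac{c_\delta m}{\Omega_{\mathcal I}(\rho)^n}.$$
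Conversely, if $A,B$ are feasible in (1), then $B^{\otimes n}\succeq A^{\otimes n}$. Apply Lemma 1(b) to a common small multiple of $M=A^{\otimes n}/(m-1)$ and $N=B^{\otimes n}$. This gives $\epsilon\le(m-1)(\operatorname{tr}B\rho/\operatorname{tr}A\rho)^n$. Optimizing over $A,B$ completes the proof. ∎

### D. Proofs of Corollary 5 and Examples 6 and 7

*Proof of Corollary 5.* Let $V|x\rangle=|xx\rangle$ for basis strings $x$. This isometry maps incoherent states to separable states and preserves all the divergences involved. So the converse bounds carry over.

For achievability, let $M$ be a test and $0\le N\le\nu I$. Suppose that $H=N-KM$ has a nonnegative diagonal. Then
$$|H_{xy}|\le\nu+K\sqrt{M_{xx}M_{yy}}\le2\nu .$$
Put $\hat M=VMV^\dagger$ and $\hat N=VNV^\dagger+2\nu(I-VV^\dagger)$. For a product vector $f\otimes g$,
$$\langle f\otimes g|\hat N-K\hat M|f\otimes g\rangle\ge2\nu\sum_{x\ne y}\big(|f_x|^2|g_y|^2-|f_xg_xf_yg_y|\big)\ge0,$$
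by the arithmetic–geometric mean inequality applied to the pairs $(x,y)$ and $(y,x)$.

So $\hat N\succeq K\hat M$ with respect to separable states, and $\hat N\le2\nu I$. The traces of $\hat M,\hat N$ against $\hat\rho_n$ equal those of $M,N$ against $\rho_n$. Every construction in Appendix C therefore transfers through Lemma 1(b). ∎

*Proof of Example 6.* By symmetry and scale invariance, $\sigma=I/2$ is stationary in (3), hence optimal for all $a,b$. It commutes with $\rho$. With $\pi=(\lambda,1-\lambda)$ and $\bar\pi=(\frac12,\frac12)$, formula (8) becomes
$$\inf_{a>1}\big\{D_\alpha(\bar\pi\|\pi)+a(1-h(t))\big\}.$$
The classical variational formula reads
$$D_\alpha(\bar\pi\|\pi)=\max_\mu\big[D(\mu\|\pi)-aD(\mu\|\bar\pi)\big],$$
with maximizer $\mu\propto\pi^{1-\alpha}$. The choice $\mu=(1-t,t)$ bounds the infimum from below by $D(\mu\|\pi)$. This $\mu$ is the maximizer for a suitable $\alpha>1$, so equality holds. ∎

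*Proof of Example 7.* We have $D_{\max}(|00\rangle\langle00|\,\|\hat\rho)=1$, and
$$\min_{\sigma\in\rm Sep}D(\hat\rho\|\sigma)\le C_r(\rho)=\tfrac12(1-h(\lambda))\in[\tfrac14,\tfrac12].$$
This gives the bound $3/2$.

Let an incoherent $\sigma$ have weight $w$ on the span of $|1\rangle,|2\rangle$. Data processing gives
$$\tilde D_\alpha(\sigma\|\rho)\ge a\log\tfrac w2+\log\tfrac2\lambda,\qquad D(\rho\|\sigma)\ge\tfrac12\log\tfrac1w-1 .$$
Since $\tilde D_\alpha\ge0$, we may halve the first bound. The objective in (8) at $R=0$ is then at least $\frac12\log\frac2\lambda-\frac32a$. It is also at least $aC_r(\rho)\ge a/4$. Averaging these two bounds with weights $1/7$ and $6/7$, and using Corollary 5, proves the claim. ∎

### E. Proof of Theorem 8

Let $X$ be the cyclic shift of the computational basis.

*Proof of (i).* Put $\zeta=e^{2\pi i/d}$, $U=\operatorname{diag}(\zeta^{x^3})$ and $|\psi_j\rangle=d^{-1/2}\sum_x\zeta^{x^3+jx}|x\rangle$. Let $\psi_j$ also denote the corresponding projector. The unitary $UXU^\dagger$ is a shift times a quadratic phase, so it is Clifford. Its eigenvectors are the $|\psi_j\rangle$, with distinct eigenvalues. Averaging over its powers shows that dephasing any one qudit in this basis preserves $\mathrm{STAB}$.

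Take $\omega_0=I$ and $\omega_1=\Gamma\psi_0$.

*One copy.* The pure stabilizer states are the basis states and the quadratic phase states. Weil's bound [22] states that $|\sum_x\zeta^{f(x)}|\le2\sqrt d$ for cubic $f$. Hence $\operatorname{tr}\psi_0\sigma\le4/d$ on $\mathrm{STAB}$, that is, $I-\psi_0\succeq\frac{d-4}4\psi_0$. By (1),
$$\Omega_{\rm STAB}(\rho_n)\ge\Omega_{\rm STAB}(\rho)\ge\frac{(d-4)(1+\Gamma)}{4(d-1)}\ge\frac\Gamma5 .$$
The pure stabilizer projectors $\phi$ form a complete set of mutually unbiased bases. So $\omega_0+\omega_1/\Gamma=I+\psi_0=\sum_\phi\operatorname{tr}(\phi\psi_0)\,\phi$ lies in the free cone.

*Three copies.* Cubing is a bijection of $\mathbb F_d$, so the smooth projective curve $z_1^3+z_2^3+z_3^3=0$ has $d+1$ points over $\mathbb F_d$. For each point $z$, the stabilizer state $|z\rangle=d^{-1/2}\sum_x|z_1x,z_2x,z_3x\rangle$ satisfies
$$\langle\psi_{j_1}\psi_{j_2}\psi_{j_3}|z\rangle=\begin{cases}1/d,& j\cdot z=0,\\0,&\text{otherwise.}\end{cases}$$
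Dephase all three qudits, average over $z$ and multiply by $d^2\Gamma^3$. The result is an element of the free cone,
$$\sigma=\Gamma^3\sum_jw(j)\,\psi_{j_1}\otimes\psi_{j_2}\otimes\psi_{j_3},$$
where $w(j)$ is the fraction of points with $j\cdot z=0$. We have $w(0)=1$. For $j\neq0$ we have $w(j)\le3/(d+1)$, because a line meets a smooth cubic in at most three points. Since $3\Gamma^3/(d+1)\le\Gamma^{-3}$,
$$\omega_1^{\otimes3}\le\sigma\le\omega_1^{\otimes3}+\Gamma^{-3}I\le(\omega_1+\omega_0/\Gamma)^{\otimes3}.$$
Lemma 9 with $\ell=3$ completes the proof. ∎

*Proof of (ii).* Label the basis by $x\in\{-1,0,1\}$. Put $\xi=e^{2\pi i/9}$, $U=\operatorname{diag}(\xi^x)$ and $|\psi_j\rangle=3^{-1/2}\sum_x\xi^{(1+3j)x}|x\rangle$ for $j\in\mathbb Z_3$.

Up to a phase, $UXU^\dagger$ equals $X\operatorname{diag}(1,1,\xi^{-3})$, which is Clifford. As in (i), dephasing in the basis $\psi_j$ preserves $\mathrm{STAB}$. We identify operators diagonal in this basis with their vectors of eigenvalues.

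The basis states dephase to the uniform vector. The unitary $UXU^\dagger$ cyclically permutes the other three stabilizer bases, so it remains to dephase the Fourier basis. This gives
$$v_0=(c_0,c_1,c_2),\qquad v_1=(c_2,c_0,c_1),\qquad v_2=(c_1,c_2,c_0),$$
where $9c_j=\big(1+2\cos\frac{2\pi(1+3j)}9\big)^2$. To two decimals, $9(c_0,c_1,c_2)=(6.41,0.77,1.82)$. The uniform vector is the average of $v_0,v_1,v_2$.

The vector $v_0\times v_1=(c_1^2-c_0c_2,\ c_2^2-c_0c_1,\ c_0^2-c_1c_2)$ has signs $(-,-,+)$ and positive inner product with $v_2$. So there are $\mu_0,\mu_1>0$ such that every free vector $y$ satisfies
$$y_2\ge\mu_0y_0+\mu_1y_1,$$
and the plane on which equality holds is the span of $v_0,v_1$.

Take $y=v_0+v_1$ and $\rho\propto(ty_0,ty_1,y_2)$. The inequality above and (1) give $\Omega_{\rm STAB}(\rho)\ge t$. The free vector $ty$ attains this value.

The two-qutrit stabilizer state $3^{-1/2}\sum_x\xi^{-3x}|x,-x\rangle$ dephases to a multiple of the indicator $\chi$ of $\{(0,1),(1,2),(2,0)\}$. The vectors $f=(1,0,\mu_0)$ and $g=(0,1,\mu_1)$ lie in the span of $v_0,v_1$. Since $y\otimes y=\sum_{i,j\in\{0,1\}}v_i\otimes v_j$, the vector
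$$\sigma=y\otimes y-\kappa\,f\otimes g+\kappa\,\chi$$
lies in the free cone for small $\kappa>0$. Its entrywise ratio to $(ty_0,ty_1,y_2)^{\otimes2}$ is:

- exactly $t^{-2}$ on $\{0,1\}^2$;
- $1-\kappa\mu_0\mu_1/y_2^2$ at $(2,2)$;
- $t^{-1}+O(\kappa)$ at the other four entries.

For small $\kappa$, the smallest ratio is $t^{-2}$ and the largest is below $1$. Hence $\Omega_{\rm STAB}(\rho^{\otimes2})<t^2$. ∎
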